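\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:} }
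\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cabv}{cabv}

\title{$L$-Embedded Bochner Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the Bochner space $L^1(\mu,X)$ is an $L$-summand in its bidual whenever the Banach space $X$ is, with no restriction on $X$ or on $\mu$.
The method is conditional analysis: norms and dual pairings take values in $L^0$, and every construction is local.
We begin by representing the normal part of the bidual of $L^1(\mu,X)$ fibre by fibre.
We then combine this representation with a separable reduction, which also shows that every $L$-embedded space has the $1$-separable complementation property, and we draw consequences for vector measures and martingales.
\end{abstract}

\tableofcontents

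\begin{quote}
\textit{``If we do not succeed in solving a mathematical problem, the reason frequently consists in our failure to recognize the more general standpoint from which the problem before us appears only as a single link in a chain of related problems.''}

\hfill David Hilbert {\footnotesize (``Mathematical Problems'')}
\end{quote}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is a permanence problem for $L$-embedded Banach spaces, that is, spaces $X$ whose bidual splits as $X^{**}=X\oplus_1X_s$ for some closed subspace $X_s$.\footnote{One also says that $X$ is an $L$-summand in its bidual. The standard reference is \cite[Chapter IV]{HWW}.}
The model is $L^1$, where the splitting is the decomposition of Yosida and Hewitt \cite{YH}.
Other examples are the reflexive spaces, the preduals of von Neumann algebras, the Hardy space $H^1$ and the quotient $L^1/H^1_0$.
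The usefulness of the notion comes from two features:
\begin{itemize}[itemsep=0pt]
\item[(A)] Every element of $X^{**}$ has a unique nearest point in $X$;
\item[(B)] This point depends linearly on the element.
\end{itemize}
Together they often make up for the lack of weak compactness.
Thus $L$-embedded spaces are weakly sequentially complete (cf. Godefroy \cite{Godefroy}), they have Pe{\l}czy\'nski's property $(V^*)$ (cf. Pfitzner \cite{Pfitzner93}), and every group of affine isometries of such a space with a bounded orbit has a fixed point (cf. Bader, Gelander and Monod \cite{BGM}).

The class is stable under $\ell^1$-sums, and the problem is whether sums may be replaced by integrals:
\begin{center}
\emph{Is $L^1(\mu,X)$ $L$-embedded whenever $X$ is?}
\end{center}
The question goes back at least to the monograph of Harmand, Werner and Werner \cite{HWW}.
The answer is known to be positive for reflexive $X$, by the decomposition theorem of Levin \cite{Levin}, and for preduals of von Neumann algebras, since $L^1(\mu,X)$ is then such a predual as well.
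Rao \cite{Rao94,Rao99} and Emmanuele \cite{Emmanuele} related the complementability of $L^1(\mu,X)$ in its bidual to its complementability in a space of vector measures, and treated further special classes.
Two of the consequences listed above are known to pass from $X$ to $L^1(\mu,X)$: weak sequential completeness (Talagrand \cite{Talagrand}) and property $(V^*)$ (Randrianantoanina \cite{Randrianantoanina}).
On the other hand, contractive complementability in the bidual does not pass, by a theorem of Drewnowski and Emmanuele \cite{DE}.
To our knowledge the question has remained open, even for separable $X$.

We answer it positively for all Banach spaces and all measures.
The idea is taken from the work of Bielecki, Cialenco, Drapeau and Karliczek \cite{BCDK} on conditional assessment indices.
They lift a static duality theory to a conditional one by replacing real values with random variables, by requiring every object to be local, and by representing a local functional as an essential infimum over random dual variables.
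We apply this scheme to the distance from an element of $L^1(\mu,X)^{**}$.
After a singular part has been removed, this distance is the integral of a local, random distance.
Countably many random dual variables suffice to identify the latter, at almost every point, with the distance from an element of $X^{**}$.
It is the method of \cite{BCDK} that we use, and none of its theorems is needed.

Several other debts should be recorded.
Modules over $L^0$ and their duals are developed by Haydon, Levy and Raynaud \cite{HLR}, Filipovi\'c, Kupper and Vogelpoth \cite{FKV} and Guo \cite{Guo}, and we claim no novelty for the calculus of Section~\ref{sec:norm}.
The pointwise study of a sequence in $L^1(\mu,X)$ after passing to convex combinations is due to Talagrand \cite{Talagrand}.
The description of an element of a bidual by its distances to the points of the space comes from the theory of types, cf. Maurey \cite{Maurey}.
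The characterization of $L$-embedded subspaces by invariance under the $L$-projection is due to Li \cite{Li}, and Chebyshev centres in $L$-embedded spaces are the main tool of \cite{BGM}.

We proceed as follows.
Section~\ref{sec:prelim} fixes the notation and states the results that we quote.
Section~\ref{sec:rep} holds for an arbitrary Banach space and leads to the fibrewise representation, Theorem~\ref{thm:fibre}.
No measurability is claimed for the elements of $X^{**}$ that it produces. Only their distances to $X$ are measurable, and this turns out to be enough.
In Section~\ref{sec:main} we remove the second obstacle, which is nonseparability, and we prove the main result, Theorem~\ref{thm:main}.
It shows at the same time that $L$-embeddedness is decided by separable subspaces.
Section~\ref{sec:appl} contains applications to $L^p$-spaces, vector measures and martingales, and Section~\ref{sec:ex} gives three examples.
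Routine proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real,\footnote{For complex scalars see Remark~\ref{rem:complex}.} and subspaces are closed.
We regard a Banach space $X$ as a subspace of $X^{**}$.
For a subspace $Z\subseteq X$ we identify $Z^{**}$ with the weak$^*$ closure of $Z$ in $X^{**}$.
By the Hahn--Banach theorem,
\begin{equation}\label{eq:dist}
\dist(x,Z^{**})=\dist(x,Z),\qquad x\in X.
\end{equation}
A linear projection $\Pi$ on a Banach space is an \emph{$L$-projection} if $\norm{v}=\norm{\Pi v}+\norm{v-\Pi v}$ for all $v$.
The space $X$ is \emph{$L$-embedded} if it is the range of an $L$-projection $\Pi_X$ on $X^{**}$.
In this case
\begin{equation}\label{eq:L}
\norm{\xi-x}=\norm{\xi-\Pi_X\xi}+\norm{\Pi_X\xi-x},\qquad \xi\in X^{**},\ x\in X.
\end{equation}

Let $(\Omega,\sG,P)$ be a probability space, with expectation $E$.
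Random variables that agree almost surely are identified, and relations between them hold almost surely.
The proof of the main theorem uses three classical results.
\begin{itemize}
\item \emph{Local reflexivity} \cite{LR,JRZ}.
Let $V$ be a Banach space, let $F\subseteq V^{**}$ and $G\subseteq V^*$ be finite dimensional subspaces, and let $\varepsilon>0$.
There is a linear map $S:F\to V$ with $\norm{S}\le1+\varepsilon$, which fixes $F\cap V$ and satisfies $\varphi(S\Phi)=\Phi(\varphi)$ for $\Phi\in F$, $\varphi\in G$.
\item \emph{Yosida--Hewitt decomposition} \cite{YH}.
Let $m:\sG\to[0,\infty)$ be finitely additive and vanish on null sets.
There are $h\in L^1_+$ and a decreasing sequence $(A_k)\subseteq\sG$ with $P[A_k]\to0$, such that $m(A\setminus A_k)=E[1_{A\setminus A_k}h]$ for all $A\in\sG$ and all $k$.
\item \emph{Sums} \cite[Proposition IV.1.5]{HWW}.
The $\ell^1$-sum of any family of $L$-embedded spaces is $L$-embedded.
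\end{itemize}

For a subspace $Z\subseteq X$ and a nonempty finite set $F\subseteq X$ we put
\[
r_Z(F):=\inf_{y\in Z}\max_{z\in F}\norm{y-z}.
\]
\begin{definition}
A subspace $Z$ is \emph{radius preserving} in $X$ if $r_Z(F)=r_X(F)$ for every nonempty finite set $F\subseteq Z$.
\end{definition}
The range of a contractive projection is radius preserving.
The next lemma, proved in Appendix~\ref{app:radius}, supplies separable examples.

\begin{lemma}\label{lem:radius}
Every separable subspace $Z\subseteq X$ is contained in a separable subspace $Z^+$ such that $r_{Z^+}(F)=r_X(F)$ for all nonempty finite $F\subseteq Z$.
If $(Z_k)$ is a sequence of separable subspaces with $Z_k^+\subseteq Z_{k+1}$, then the closure of $\bigcup_kZ_k$ is radius preserving in $X$.
\end{lemma}

From now on $\cX:=L^1(X)$ denotes the space of Bochner integrable functions on $(\Omega,\sG,P)$.
We identify $X$ with the constant functions, and we write $\abs{g}$ for the random variable $\omega\mapsto\norm{g(\omega)}$.
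Every $g\in\cX$ takes almost all its values in a separable subspace of $X$.
The ring $L^\infty$ acts on $\cX$ by multiplication, and on $\cX^*$ and $\cX^{**}$ by
\[
(h\varphi)(g):=\varphi(hg),\qquad (h\Phi)(\varphi):=\Phi(h\varphi).
\]
If $\varphi,\psi$ lie in the unit ball of $\cX^*$ and $A\in\sG$, then so does $1_A\varphi+1_{A^c}\psi$.
It follows that
\begin{equation}\label{eq:additive}
\norm{\Phi}=\norm{1_A\Phi}+\norm{1_{A^c}\Phi},\qquad \Phi\in\cX^{**}.
\end{equation}
Hence $m_\Phi(A):=\norm{1_A\Phi}$ is a finitely additive set function which vanishes on null sets.
Finally, multiplication by $1_A$ is weak$^*$ continuous and the norm is weak$^*$ lower semicontinuous, so that
\begin{equation}\label{eq:lsc}
m_\Phi(A)\le\liminf_iE[1_A\abs{g_i}]\quad\text{whenever }(g_i)\subseteq\cX\text{ converges weak$^*$ to }\Phi.
\end{equation}

\section{Robust Representation of the Normal Bidual}\label{sec:rep}

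Throughout this section $X$ is an arbitrary Banach space.

\subsection{Conditional Norm and Conditional Pairing}\label{sec:norm}

\begin{definition}
An element $\Phi\in\cX^{**}$ is
\begin{itemize}[itemsep=0pt]
\item \emph{normal}, if $m_\Phi(A)\to0$ as $P[A]\to0$;
\item \emph{singular}, if there are $A_k\in\sG$ with $P[A_k]\to0$ and $1_{A_k}\Phi=\Phi$ for all $k$.
\end{itemize}
The sets of normal and of singular elements are denoted by $\cN$ and $\cS$.
\end{definition}

\begin{proposition}\label{prop:YH}
The sets $\cN$ and $\cS$ are subspaces, $\cX\subseteq\cN$, and $\cX^{**}=\cN\oplus_1\cS$.
\end{proposition}
\noindent The proof is given in Appendix~\ref{app:YH}.

Let $\Phi\in\cN$ and $\varphi\in\cX^*$.
Then $m_\Phi$ is countably additive.
So is $A\mapsto\Phi(1_A\varphi)$, whose absolute value is at most $\norm{\varphi}m_\Phi(A)$.
We define the \emph{conditional norm} $\abs{\Phi}\in L^1_+$ and the \emph{conditional pairing} $\pair{\Phi}{\varphi}\in L^1$ as their densities:
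\[
E[1_A\abs{\Phi}]=\norm{1_A\Phi},\qquad E[1_A\pair{\Phi}{\varphi}]=\Phi(1_A\varphi),\qquad A\in\sG.
\]
On $\cX$ the conditional norm agrees with the notation already introduced.

\begin{proposition}\label{prop:calculus}
Let $\Phi,\Psi\in\cN$, $\varphi\in\cX^*$, $A\in\sG$ and $h\in L^\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The pairing is bilinear, and $\abs{\Phi+\Psi}\le\abs{\Phi}+\abs{\Psi}$. Moreover, $\abs{\pair{\Phi}{\varphi}}\le\norm{\varphi}\abs{\Phi}$ and $E[h\pair{\Phi}{\varphi}]=\Phi(h\varphi)$.
\item The norm and the pairing are local, that is, $\abs{1_A\Phi}=1_A\abs{\Phi}$ and $\pair{1_A\Phi}{\varphi}=1_A\pair{\Phi}{\varphi}$.
\item There is a sequence $(\varphi_k)$ in the unit ball of $\cX^*$ such that
\begin{equation}\label{eq:robust}
\abs{\Phi}=\esssup_{\norm{\varphi}\le1}\pair{\Phi}{\varphi}=\sup_k\pair{\Phi}{\varphi_k}.
\end{equation}
\end{enumerate}
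\end{proposition}
\begin{proof}
Statements (a) and (b) are checked by integrating over an arbitrary event; in the last identity of (a) one approximates $h$ uniformly by simple functions.
For (c), choose $\varphi_k$ in the unit ball with $\Phi(\varphi_k)\to\norm{\Phi}$.
The random variables $\abs{\Phi}-\pair{\Phi}{\varphi_k}$ are nonnegative and their expectations tend to zero, so their infimum vanishes.
\end{proof}

In particular, for every finite partition $(A_j)$ of $\Omega$ and $g_j\in\cX$,
\begin{equation}\label{eq:local}
\Big|\Phi-\sum_j1_{A_j}g_j\Big|=\sum_j1_{A_j}\abs{\Phi-g_j}.
\end{equation}

\begin{remark}
The map $\alpha_\Phi(g):=-\abs{\Phi-g}$ is local and concave.
Its extension by locality to $L^0(X)$ is thus a conditional assessment index in the sense of \cite{BCDK}, for the trivial cone.
Formula \eqref{eq:robust} gives its robust representation
\[
\alpha_\Phi(g)=\essinf_{\norm{\varphi}\le1}\big\{\pair{g}{\varphi}-\pair{\Phi}{\varphi}\big\}.
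\]
It is essential that the dual variables be random, see Section~\ref{ex:rademacher}.
\end{remark}

On a separable subspace the dual variables can be evaluated pointwise.
We recall the standard proof in Appendix~\ref{app:fibres}.

\begin{lemma}\label{lem:fibres}
Let $Z\subseteq X$ be a separable subspace and let $\varphi\in\cX^*$ with $\norm{\varphi}\le1$.
There is a family $(\varphi_\omega)_{\omega\in\Omega}$ in the unit ball of $Z^*$ such that, for every $g\in L^1(Z)$, we have $\pair{g}{\varphi}(\omega)=\varphi_\omega(g(\omega))$ for almost all $\omega$.
\end{lemma}

\subsection{Conditional Local Reflexivity}

The classical principle controls only the expectations of the conditional norm and of the conditional pairing.
We need to control the random variables themselves.

\begin{proposition}\label{prop:PLR}
Let $F\subseteq\cN$ be a finite dimensional subspace, let $H\subseteq F$ and $K\subseteq\cX^*$ be finite sets, and let $\varepsilon>0$.
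There is a linear map $S:F\to\cX$, which fixes $F\cap\cX$, such that
\[
E\big[(\abs{S\Psi}-\abs{\Psi})^+\big]<\varepsilon\quad\text{and}\quad E\big[\abs{\pair{S\Psi}{\varphi}-\pair{\Psi}{\varphi}}\big]<\varepsilon,\qquad\Psi\in H,\ \varphi\in K.
\]
\end{proposition}
\begin{proof}
Local reflexivity provides a net of linear maps $S_i:F\to\cX$ fixing $F\cap\cX$, such that $\norm{S_i}\le2$, $\limsup_i\norm{S_i}\le1$, and $S_i\Psi\to\Psi$ weak$^*$ for every $\Psi\in F$.

Fix $\Psi\in H$ and $A\in\sG$.
By \eqref{eq:lsc},
\[
\liminf_iE[1_A\abs{S_i\Psi}]\ge E[1_A\abs{\Psi}],\qquad\liminf_iE[1_{A^c}\abs{S_i\Psi}]\ge E[1_{A^c}\abs{\Psi}],
\]
whereas $\limsup_iE[\abs{S_i\Psi}]\le E[\abs{\Psi}]$.
Therefore $E[1_A\abs{S_i\Psi}]\to E[1_A\abs{\Psi}]$.
The net $(\abs{S_i\Psi})$ is bounded in $L^1$ and simple functions are dense in $L^\infty$, so $\abs{S_i\Psi}\to\abs{\Psi}$ weakly in $L^1$.
Next, for $\varphi\in K$ and $h\in L^\infty$,
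\[
E[h\pair{S_i\Psi}{\varphi}]=(h\varphi)(S_i\Psi)\longrightarrow\Psi(h\varphi)=E[h\pair{\Psi}{\varphi}],
\]
so $\pair{S_i\Psi}{\varphi}\to\pair{\Psi}{\varphi}$ weakly in $L^1$ as well.

We apply Mazur's theorem in a finite power of $L^1$.
It gives finitely many convex weights $\lambda_i$ such that, simultaneously for all $\Psi\in H$ and $\varphi\in K$, the sums $\sum_i\lambda_i\abs{S_i\Psi}$ and $\sum_i\lambda_i\pair{S_i\Psi}{\varphi}$ are at distance less than $\varepsilon$ in $L^1$ from $\abs{\Psi}$ and $\pair{\Psi}{\varphi}$, respectively.
The map $S:=\sum_i\lambda_iS_i$ has the required properties, because $\abs{S\Psi}\le\sum_i\lambda_i\abs{S_i\Psi}$.
\end{proof}

\subsection{Fibrewise Representation}

We can now show that normal elements behave, as far as distances are concerned, like functions with values in $X^{**}$.

\begin{theorem}\label{thm:fibre}
Let $W\subseteq\cN$ be a finite dimensional subspace and let $Z_0\subseteq X$ be a separable subspace.
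There are a separable subspace $Z\supseteq Z_0$, radius preserving in $X$, and linear maps $T_\omega:W\to Z^{**}$, $\omega\in\Omega$, such that for every $\Phi\in W$ and $g\in L^1(Z)$
\begin{equation}\label{eq:fibre}
\abs{\Phi-g}(\omega)=\norm{T_\omega\Phi-g(\omega)}\quad\text{for almost all }\omega.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Phi_1,\dots,\Phi_d$ be a basis of $W$ and let $W_{\mathbb Q}$ be its rational span.

\step{1} We construct $Z$ recursively, starting from $Z_0$.
Suppose that the separable subspace $Z_k$ is defined.
Choose a countable dense set $D_k\subseteq Z_k$ and put
\[
\cH_k:=\{\Phi-z:\Phi\in W_{\mathbb Q},\ z\in D_k\}\subseteq\cN.
\]
For each element of $\cH_k$ choose a sequence as in \eqref{eq:robust}, and let $\cK_k$ be the countable set of all functionals so chosen.
Fix enumerations of $\cH_k$ and $\cK_k$, with repetitions allowed.
Let $H_k$ consist of the first $k+1$ terms of each of $\cH_0,\dots,\cH_k$, and define $K_k$ likewise from $\cK_0,\dots,\cK_k$.

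Apply Proposition~\ref{prop:PLR} to the span $F_k$ of $W\cup H_k$, to the sets $H_k$ and $K_k$, and to $\varepsilon=2^{-k}$.
We obtain a map $S_k:F_k\to\cX$.
If $\Phi\in W$, $z\in X$ and $\Phi-z\in H_k$, then $z\in F_k\cap\cX$, and hence
\begin{equation}\label{eq:affine}
S_k(\Phi-z)=S_k\Phi-z.
\end{equation}
Let $Z_{k+1}$ be a separable subspace which contains $Z_k^+$ and almost all values of $S_k\Phi_1,\dots,S_k\Phi_d$.

Let $Z$ be the closure of $\bigcup_kZ_k$.
It is separable, and it is radius preserving by Lemma~\ref{lem:radius}.
The countable set $D:=\bigcup_kD_k$ is dense in $Z$.
We put $\cK:=\bigcup_k\cK_k$.

\step{2} We pass to pointwise statements.
Fix $Z$-valued versions of the functions $S_k\Phi_j$, and define $(S_k\Phi)(\omega)$ for all $\Phi\in W$ and all $\omega$ by linearity.
For $\varphi\in\cK$ let $(\varphi_\omega)$ be given by Lemma~\ref{lem:fibres}.
Fix also finite valued versions of the countably many conditional norms and pairings that appear below.

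Let $\Phi\in W_{\mathbb Q}$, $z\in D$ and $\varphi\in\cK$.
Then $\Phi-z\in H_k$ and $\varphi\in K_k$ for all large $k$.
The errors in Proposition~\ref{prop:PLR} have summable expectations, so they tend to zero almost surely.
In view of \eqref{eq:affine} and \eqref{eq:robust}, there is an event $\Omega_0$ of probability one on which, for all such $\Phi$, $z$ and $\varphi$,
\begin{align}
\limsup_k\norm{(S_k\Phi)(\omega)-z}&\le\abs{\Phi-z}(\omega),\label{eq:upper}\\
\lim_k\varphi_\omega\big((S_k\Phi)(\omega)-z\big)&=\pair{\Phi-z}{\varphi}(\omega),\label{eq:pairing}\\
\sup_{\psi\in\cK}\pair{\Phi-z}{\psi}(\omega)&=\abs{\Phi-z}(\omega).\label{eq:norming}
\end{align}

\step{3} We define $T_\omega$.
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.
For $\omega\in\Omega_0$ the sequences $((S_k\Phi_j)(\omega))_k$ are bounded, by \eqref{eq:upper}.
Hence
\[
T_\omega\Phi:=\text{weak$^*$-}\lim_{\mathcal U}\,(S_k\Phi)(\omega)\in Z^{**}
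\]
exists for all $\Phi\in W$ and is linear in $\Phi$.
Outside $\Omega_0$ we put $T_\omega:=0$.

Let $\omega\in\Omega_0$, $\Phi\in W_{\mathbb Q}$ and $z\in D$.
Weak$^*$ lower semicontinuity and \eqref{eq:upper} give $\norm{T_\omega\Phi-z}\le\abs{\Phi-z}(\omega)$.
On the other hand, by \eqref{eq:pairing} and \eqref{eq:norming},
\[
\norm{T_\omega\Phi-z}\ge\sup_{\varphi\in\cK}\,(T_\omega\Phi-z)(\varphi_\omega)=\sup_{\varphi\in\cK}\pair{\Phi-z}{\varphi}(\omega)=\abs{\Phi-z}(\omega).
\]
Thus \eqref{eq:fibre} holds for $\Phi\in W_{\mathbb Q}$ and for constant $g\in D$.

\step{4} By the locality relation \eqref{eq:local}, it also holds for $\Phi\in W_{\mathbb Q}$ and for simple $D$-valued $g$.
Given any $\Phi\in W$ and $g\in L^1(Z)$, choose $\Phi^n\in W_{\mathbb Q}$ and simple $D$-valued $g^n$ converging in norm to $\Phi$ and $g$.
Then $\abs{\Phi^n-g^n}\to\abs{\Phi-g}$ in $L^1$.
Along a subsequence, both this convergence and $g^n\to g$ hold almost surely.
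Each $T_\omega$ is continuous since $W$ is finite dimensional, and \eqref{eq:fibre} follows in the limit.
\end{proof}

\section{$L$-Embeddedness of Bochner Spaces}\label{sec:main}

We would like to apply the $L$-projection to $T_\omega\Phi$.
For the result to be strongly measurable it has to stay in a separable subspace.
This is not automatic, because a subspace of an $L$-embedded space need not be $L$-embedded.

\subsection{Separable Reduction}

\begin{proposition}\label{prop:sub}
Let $X$ be $L$-embedded and let $Z$ be radius preserving in $X$.
Then $\Pi_X(Z^{**})=Z$, and consequently $Z$ is $L$-embedded.
\end{proposition}
\begin{proof}
Let $\xi\in Z^{**}$, and put $x:=\Pi_X\xi$ and $r:=\norm{\xi-x}$.
Suppose that $x\notin Z$.
Fix $0<\varepsilon<\dist(x,Z)$ and consider
\[
C:=\{z\in Z:\norm{z-x}<r+\varepsilon\}.
\]

\step{1} The element $\xi$ lies in the weak$^*$ closure of $C$.
Indeed, $\xi-x$ belongs to $(Z+\mathbb Rx)^{**}$ and has norm $r$.
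By Goldstine's theorem there are $z_i\in Z$ and $t_i\in\mathbb R$ such that $\norm{z_i-t_ix}\le r$ and $z_i-t_ix\to\xi-x$ weak$^*$.
Testing with a functional which vanishes on $Z$ and equals $1$ at $x$, we get $t_i\to1$.
Hence $z_i\to\xi$ weak$^*$, and $z_i\in C$ eventually.

\step{2} There is $\eta\in Z^{**}$ with $\norm{\eta-z}\le r+\varepsilon$ for all $z\in C$.
To see this, let $F\subseteq C$ be nonempty and finite.
The point $x$ shows that $r_X(F)<r+\varepsilon$.
Since $Z$ is radius preserving, there is $y_F\in Z$ with $\norm{y_F-z}<r+\varepsilon$ for all $z\in F$.
The net $(y_F)$, directed by inclusion, is bounded because $C$ is.
Any of its weak$^*$ cluster points can serve as $\eta$.

\step{3} Put $y:=\Pi_X\eta$.
By \eqref{eq:L} and Step 2,
\[
\norm{\eta-y}+\norm{y-z}\le r+\varepsilon,\qquad z\in C.
\]
By Step 1 and weak$^*$ lower semicontinuity, this inequality remains true with $\xi$ in place of $z$.
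But $\norm{y-\xi}=r+\norm{y-x}$, again by \eqref{eq:L}.
Hence
\[
\norm{\eta-x}\le\norm{\eta-y}+\norm{y-x}\le\varepsilon.
\]
By \eqref{eq:dist} we obtain $\dist(x,Z)\le\varepsilon$, a contradiction.
Thus $\Pi_X$ maps $Z^{**}$ onto $Z$, and its restriction to $Z^{**}$ is an $L$-projection.
\end{proof}

The following consequence is not needed for the main theorem.
A subspace $Z$ is an \emph{ideal} in $X$ if there is a linear contraction $R:X\to Z^{**}$ which fixes $Z$.
By \cite{HM,SY}, every infinite dimensional subspace is contained in an ideal of the same density character.

\begin{corollary}\label{cor:SCP}
Every ideal in an $L$-embedded space $X$ is $L$-embedded and is the range of a contractive projection.
Hence every infinite dimensional subspace of $X$ is contained in a contractively complemented $L$-embedded subspace of the same density character.
In particular, $X$ has the $1$-separable complementation property.
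\end{corollary}
\begin{proof}
Let $Z$ be an ideal, let $F\subseteq Z$ be finite and let $x\in X$.
Then $\norm{Rx-z}\le\norm{x-z}$ for $z\in F$.
Local reflexivity in $Z$, applied to the span of $F\cup\{Rx\}$, yields $y\in Z$ with $\norm{y-z}\le(1+\varepsilon)\norm{x-z}$ for $z\in F$.
So $Z$ is radius preserving, and Proposition~\ref{prop:sub} applies.
The map $\Pi_ZR$ is a contractive projection of $X$ onto $Z$.
\end{proof}

\begin{remark}
Classes of spaces in which all ideals are contractively complemented were exhibited by Rao \cite{Rao01}.
For preduals of JBW$^*$-triples, a property stronger than separable complementation is proved in \cite{BHKPP}, using their algebraic structure.
\end{remark}

\subsection{Conditional $L$-Decomposition}

The next theorem is the conditional version of \eqref{eq:L}.

\begin{theorem}\label{thm:cond}
Suppose that every separable radius preserving subspace of $X$ is $L$-embedded.\footnote{By Proposition~\ref{prop:sub}, this is the case if $X$ is $L$-embedded.}
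Then for every $\Phi\in\cN$ there is a unique $\Pi\Phi\in\cX$ such that
\begin{equation}\label{eq:cond}
\abs{\Phi-g}=\abs{\Phi-\Pi\Phi}+\abs{\Pi\Phi-g},\qquad g\in\cX.
\end{equation}
The map $\Pi$ is a linear projection of $\cN$ onto $\cX$, and it is local: $\Pi(1_A\Phi)=1_A\Pi\Phi$ for $A\in\sG$.
\end{theorem}

\begin{proof}
\step{1} We first prove \eqref{eq:cond} over one separable subspace.
Take $W$ and $Z_0$ as in Theorem~\ref{thm:fibre}, and let $Z$ and $(T_\omega)$ be given by that theorem.
By assumption $Z$ is $L$-embedded.
For $\Phi\in W$ define
\[
f_\Phi(\omega):=\Pi_ZT_\omega\Phi\in Z,\qquad\rho_\Phi(\omega):=\norm{T_\omega\Phi-f_\Phi(\omega)}.
\]
Then $f_\Phi(\omega)$ is linear in $\Phi$, and \eqref{eq:L} gives
\begin{equation}\label{eq:pointL}
\norm{T_\omega\Phi-z}=\rho_\Phi(\omega)+\norm{f_\Phi(\omega)-z},\qquad z\in Z,\ \omega\in\Omega.
\end{equation}
Let $D$ be a countable dense subset of $Z$ containing $0$.
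By \eqref{eq:fibre} and \eqref{eq:pointL}, on an event of probability one we have
\[
\rho_\Phi=\inf_{z\in D}\abs{\Phi-z}\qquad\text{and}\qquad\norm{f_\Phi(\cdot)-z}=\abs{\Phi-z}-\rho_\Phi,\quad z\in D.
\]
The right hand sides are measurable.
Every open subset of $Z$ is a countable union of open balls centred in $D$.
Hence $f_\Phi$ is Borel measurable on that event, and so it is strongly measurable.
Taking $z=0$ we find $\abs{f_\Phi}\le\abs{\Phi}$, so that $f_\Phi\in L^1(Z)$.

We may now use \eqref{eq:fibre} with $g=f_\Phi$, which gives $\rho_\Phi=\abs{\Phi-f_\Phi}$.
Using \eqref{eq:fibre} once more, together with \eqref{eq:pointL} for $z=g(\omega)$, we arrive at
\begin{equation}\label{eq:condZ}
\abs{\Phi-g}=\abs{\Phi-f_\Phi}+\abs{f_\Phi-g},\qquad g\in L^1(Z).
\end{equation}

\step{2} We remove the dependence on $Z$.
For each $\Phi\in\cN$ fix a sequence $(g_k^\Phi)\subseteq\cX$ with $\norm{\Phi-g_k^\Phi}\to\dist(\Phi,\cX)$.
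Call a pair $(W,Z_0)$ \emph{adapted to $\Phi$} if $\Phi\in W$ and all $g_k^\Phi$ belong to $L^1(Z_0)$.
Such pairs exist.
For any of them, taking expectations in \eqref{eq:condZ} yields
\[
\norm{\Phi-g_k^\Phi}=\norm{\Phi-f_\Phi}+\norm{f_\Phi-g_k^\Phi}\ge\dist(\Phi,\cX)+\norm{f_\Phi-g_k^\Phi}.
\]
Therefore $g_k^\Phi\to f_\Phi$.
So $\Pi\Phi:=\lim_kg_k^\Phi$ exists, and it equals $f_\Phi$ for every adapted pair.
Given $g\in\cX$, we can choose an adapted pair with $g\in L^1(Z_0)$.
Then \eqref{eq:condZ} is \eqref{eq:cond}.

\step{3} If both $f$ and $f'$ can play the role of $\Pi\Phi$ in \eqref{eq:cond}, then
\[
\abs{\Phi-f'}=\abs{\Phi-f}+\abs{f-f'}=\abs{\Phi-f'}+2\abs{f-f'},
\]
so $f=f'$.
In particular, $\Pi$ fixes $\cX$.
Locality also follows from uniqueness, because $1_A\Pi\Phi$ satisfies \eqref{eq:cond} for $1_A\Phi$, as one checks separately on $A$ and on $A^c$.
Finally, let $\Phi,\Psi\in\cN$ and $a\in\mathbb R$.
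There is a single pair adapted to $\Phi$, to $\Psi$ and to $a\Phi+\Psi$.
For this pair, $\Pi(a\Phi+\Psi)=f_{a\Phi+\Psi}=af_\Phi+f_\Psi=a\Pi\Phi+\Pi\Psi$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item $X$ is $L$-embedded;
\item every separable subspace of $X$ is contained in a separable $L$-embedded subspace;
\item $L^1(\mu,X)$ is $L$-embedded for every measure $\mu$;
\item $L^1(\mu,X)$ is $L$-embedded for some measure $\mu$ having a set of finite positive measure.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem:radius} and Proposition~\ref{prop:sub}, and (iii)$\Rightarrow$(iv) is trivial.

Assume (ii).
Let $Z$ be separable and radius preserving in $X$, and let $Z'\supseteq Z$ be an $L$-embedded subspace.
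Since $r_X\le r_{Z'}\le r_Z$, the space $Z$ is radius preserving in $Z'$.
By Proposition~\ref{prop:sub} it is $L$-embedded, so Theorem~\ref{thm:cond} applies.

Consider first a probability measure.
Write $\Phi\in\cX^{**}$ as $\Phi_n+\Phi_s$ with $\Phi_n\in\cN$ and $\Phi_s\in\cS$.
The map $\Phi\mapsto\Pi\Phi_n$ is a linear projection onto $\cX$.
We take expectations in \eqref{eq:cond} with $g=0$ and use Proposition~\ref{prop:YH} twice:
\[
\norm{\Phi}=\norm{\Phi_s}+\norm{\Phi_n-\Pi\Phi_n}+\norm{\Pi\Phi_n}=\norm{\Phi-\Pi\Phi_n}+\norm{\Pi\Phi_n}.
\]
Thus $\cX$ is $L$-embedded.

For an arbitrary $\mu$, choose a maximal family $(A_i)$ of sets of finite positive measure whose pairwise intersections are null.
An integrable function vanishes outside a $\sigma$-finite set.
By maximality, it therefore vanishes almost everywhere outside the union of countably many $A_i$.
Hence $L^1(\mu,X)$ is the $\ell^1$-sum of the spaces $L^1(\mu|_{A_i},X)$.
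After normalizing the measures we see that each summand is $L$-embedded, and (iii) follows.

Finally, assume (iv) and let $0<\mu(A)<\infty$.
The subspace $\{1_Ax:x\in X\}$ is isometric to $X$, and averaging over $A$ is a contractive projection onto it.
Proposition~\ref{prop:sub} gives (i).
\end{proof}

\begin{remark}\label{rem:complex}
The theorem holds for complex spaces as well.
The bidual of the underlying real space is canonically the complex bidual.
By \eqref{eq:L}, a real $L$-projection onto $X$ sends each $\xi$ to its unique nearest point in $X$, so it commutes with multiplication by $i$.
Hence a complex space is $L$-embedded if and only if the underlying real space is.
\end{remark}

\section{Applications}\label{sec:appl}

In this section $X$ is $L$-embedded and $\Pi$ is the projection of Theorem~\ref{thm:cond}.

\subsection{$L^p$-Spaces and Vector Measures}

Since \eqref{eq:cond} holds pointwise, it can be integrated with any exponent.

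\begin{corollary}
For $1<p<\infty$ the space $L^p(X)$ is contractively complemented in its bidual.
\end{corollary}
\begin{proof}
Let $J:L^p(X)\to\cX$ be the inclusion and let $\Theta\in L^p(X)^{**}$.
Choose a net $(g_i)\subseteq L^p(X)$ with $\norm{g_i}_p\le\norm{\Theta}$, converging weak$^*$ to $\Theta$.
After passing to a subnet, $\abs{g_i}$ converges weakly in $L^p$ to some $h$ with $\norm{h}_p\le\norm{\Theta}$.
By \eqref{eq:lsc}, the element $J^{**}\Theta$ is normal and $\abs{J^{**}\Theta}\le h$.
By \eqref{eq:cond} we get $\abs{\Pi J^{**}\Theta}\le h$.
So $\Pi J^{**}$ is a contractive projection onto $L^p(X)$.
\end{proof}

Let $\cabv(X)$ be the space of $X$-valued countably additive measures on $\sG$ which have bounded variation and vanish on null sets, with the variation norm.
It contains $\cX$ as the measures that have a Bochner density.

\begin{corollary}\label{cor:cabv}
The space $\cX$ is the range of an $L$-projection on $\cabv(X)$.
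\end{corollary}
\begin{proof}
We use the usual embedding into the bidual, cf. \cite{Rao94,Emmanuele}.
For a finite partition $\pi$ into events of positive probability, put $\nu_\pi:=\sum_{A\in\pi}1_A\nu(A)/P[A]$.
Let $I\nu\in\cX^{**}$ be the weak$^*$ limit of $\nu_\pi$ along a fixed ultrafilter which extends the filter of refinement.
Then $I$ is a linear contraction.
It fixes $\cX$, because the conditional expectations of any $g\in\cX$ converge to $g$ in norm.
Testing with $\sum_{A\in\pi}1_Ax_A^*$, where $x_A^*$ is a norming functional of $\nu(A)$, we see that $I$ is isometric.
Thus $\cX\subseteq I(\cabv(X))\subseteq\cX^{**}$, and the $L$-projection of Theorem~\ref{thm:main} restricts to the middle space.
\end{proof}

\subsection{Martingales}

Without the Radon--Nikod\'ym property a bounded martingale may diverge.
In an $L$-embedded space it nevertheless has a well defined centre.

\begin{theorem}\label{thm:mart}
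Let $(M_t)_{t\in\mathbb N}$ be an $X$-valued martingale for a filtration $(\sG_t)$, with $\sup_tE[\abs{M_t}]<\infty$.
There are unique $f\in\cX$ and $\rho\in L^1_+$ such that, for every $x\in X$,
\begin{equation}\label{eq:mart}
\lim_{t\to\infty}\abs{M_t-x}=\rho+\abs{f-x}\quad\text{almost surely}.
\end{equation}
\end{theorem}
\begin{proof}
The limit $h_x$ on the left exists, since $\abs{M_t-x}$ is an $L^1$-bounded submartingale.
Suppose that two pairs $(f,\rho)$ and $(f',\rho')$ satisfy \eqref{eq:mart} on an event $A$.
Let $x$ run through a countable dense subset of a separable subspace containing the values of $f$ and $f'$.
Taking the infimum over $x$ gives $\rho=\rho'$ on $A$, and then $f=f'$ on $A$.

Assume first that $\sup_t\abs{M_t}$ is integrable, and let $\Phi$ be a weak$^*$ cluster point of $(M_t)$ in $\cX^{**}$.
By \eqref{eq:lsc} and dominated convergence, $\Phi$ is normal and $\abs{\Phi-x}\le h_x$.
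The norm of $M_t-x$ in $\cX$ is the supremum of $\varphi(M_t-x)$ over $\sG_t$-measurable simple functions $\varphi$ with values in the unit ball of $X^*$.
For such $\varphi$ the martingale property gives $(\Phi-x)(\varphi)=\varphi(M_t-x)$.
Hence $E[\abs{\Phi-x}]\ge\lim_tE[\abs{M_t-x}]=E[h_x]$, and so $\abs{\Phi-x}=h_x$.
Now \eqref{eq:mart} follows from \eqref{eq:cond}, with $f:=\Pi\Phi$ and $\rho:=\abs{\Phi-f}$.

In general, stop the martingale at $\tau_n:=\inf\{t:\abs{M_t}>n\}$.
The supremum of the stopped martingale is at most $n+\abs{M_{\tau_n}}1_{\{\tau_n<\infty\}}$, which is integrable.
By the first paragraph, the resulting pairs are consistent on the increasing events $\{\tau_n=\infty\}$.
These events exhaust $\Omega$ almost surely, by Doob's inequality, so the pairs can be glued.
The glued pair is integrable because $\rho+\abs{f}=h_0\in L^1$.
\end{proof}

\section{Examples}\label{sec:ex}

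\subsection{Constant Dual Variables Do Not Suffice}\label{ex:rademacher}

Let $X=\ell^1$ with unit vectors $e_k$, let $(\epsilon_k)$ be independent symmetric signs, and let $\Phi$ be a weak$^*$ cluster point of $g_k:=\epsilon_ke_k$.
By \eqref{eq:lsc}, $\Phi$ is normal and $\abs{\Phi}\le1$.
For a constant functional $x^*\in\ell^\infty$ and $A\in\sG$ we have $(1_Ax^*)(g_k)=x^*_kE[1_A\epsilon_k]\to0$, so that $\pair{\Phi}{x^*}=0$.
However, the random functional $\varphi:=(\epsilon_k)_k$ satisfies $\pair{\Phi}{\varphi}=1$, and so $\abs{\Phi}=1$.
Thus the $X^{**}$-valued measure associated with $\Phi$ vanishes, although $\Phi$ is a normal element of norm one.
In particular, the maps $T_\omega$ of Theorem~\ref{thm:fibre} cannot be obtained from a weak$^*$ density of that measure.

\subsection{The Dyadic Martingale}

Let $X=L^1[0,1]$, and let $\Omega=[0,1)$ carry Lebesgue measure.
Put $M_t(\omega):=2^t1_{I_t(\omega)}$, where $I_t(\omega)$ is the dyadic interval of length $2^{-t}$ containing $\omega$.
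The supports shrink, so $\norm{M_t(\omega)-x}\to1+\norm{x}$ for all $x\in X$.
Hence $f=0$ and $\rho=1$ in Theorem~\ref{thm:mart}.
Here the centre $f$ is not the classical limit of the martingale, which does not exist, and $E[f]\ne E[M_0]$.

\subsection{Contractive Complementation Is Not Enough}

The space $X=\ell^\infty$ is contractively complemented in its bidual and contains $c_0$.
For Lebesgue measure on $[0,1]$, it is shown in \cite{DE} that $L^1(X)$ is not complemented in $\cabv(X)$ when $X$ contains $c_0$.
The embedding $I$ in the proof of Corollary~\ref{cor:cabv} exists for every Banach space, so $L^1(\ell^\infty)$ is not complemented in its bidual.
One can therefore not apply an arbitrary contractive projection fibre by fibre.
The proof of Theorem~\ref{thm:cond} succeeds because an $L$-projection can be read off from distances.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:radius}}\label{app:radius}
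\begin{proof}
Moving each point of $F$ by at most $\varepsilon$ changes $r_Y(F)$ by at most $\varepsilon$, for any subspace $Y$.
Let $D$ be a countable dense subset of $Z$.
For every nonempty finite $F\subseteq D$ and every $n\ge1$, choose $x_{F,n}\in X$ with $\max_{z\in F}\norm{x_{F,n}-z}\le r_X(F)+1/n$.
Let $Z^+$ be the closed span of $Z$ and of these points.
Then $r_{Z^+}=r_X$ on finite subsets of $D$, and by approximation on finite subsets of $Z$.

Next, let $Y$ be the closure of $\bigcup_kZ_k$, let $F\subseteq Y$ be finite, and let $\varepsilon>0$.
Moving the points of $F$ by at most $\varepsilon$, we obtain a subset $F'$ of some $Z_k$.
Hence
\[
r_Y(F)\le r_{Z_k^+}(F')+\varepsilon=r_X(F')+\varepsilon\le r_X(F)+2\varepsilon.
\]
The inequality $r_X\le r_Y$ is trivial.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:YH}}\label{app:YH}
\begin{proof}
Since $m_{\Phi+\Psi}\le m_\Phi+m_\Psi$ and $\abs{m_\Phi(A)-m_\Psi(A)}\le\norm{\Phi-\Psi}$, the set $\cN$ is a closed subspace.
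It contains $\cX$.
Taking unions of the defining events, we see that $\cS$ is closed under linear combinations.

Let $\Phi\in\cN$, and let $\Psi\in\cS$ with defining events $A_k$.
By \eqref{eq:additive},
\[
\norm{\Phi+\Psi}=\norm{1_{A_k}\Phi+\Psi}+\norm{1_{A_k^c}\Phi}\longrightarrow\norm{\Psi}+\norm{\Phi}.
\]
So the sum $\cN+\cS$ is an $\ell^1$-direct sum.

Now let $\Phi\in\cX^{**}$ be arbitrary, and let $h$ and $(A_k)$ be given by the Yosida--Hewitt decomposition of $m_\Phi$.
The elements $\Phi_k:=1_{A_k^c}\Phi$ are normal, since $m_{\Phi_k}(A)=E[1_{A\setminus A_k}h]$.
For $l\ge k$ we have $\norm{\Phi_l-\Phi_k}=E[1_{A_k\setminus A_l}h]$, so they converge to some $\Phi'\in\cN$.
Moreover, $1_{A_k^c}(\Phi-\Phi_l)=0$ for $l\ge k$.
Letting $l\to\infty$, we conclude that $\Phi-\Phi'\in\cS$.
Thus $\cX^{**}=\cN\oplus_1\cS$, and $\cS$ is closed as the kernel of a contractive projection.
\end{proof}

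\subsection{Proof of Lemma~\ref{lem:fibres}}\label{app:fibres}
\begin{proof}
Let $D$ be a countable dense $\mathbb Q$-linear subspace of $Z$, and fix versions of $\pair{z}{\varphi}$ for $z\in D$.
By Proposition~\ref{prop:calculus}(a), for $\omega$ outside a null set the map $z\mapsto\pair{z}{\varphi}(\omega)$ is $\mathbb Q$-linear on $D$ and bounded in absolute value by $\norm{z}$.
It extends to a functional $\varphi_\omega$ in the unit ball of $Z^*$.
On the null set we put $\varphi_\omega:=0$.
The asserted identity holds for simple $D$-valued $g$, by Proposition~\ref{prop:calculus}(b).
A general $g\in L^1(Z)$ is the limit of such functions $g^n$, in norm and almost surely, and $\abs{\pair{g-g^n}{\varphi}}\le\abs{g-g^n}$.
The identity passes to the limit.
\end{proof}

\end{document}
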